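\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,cite,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\tf}{\tfrac}
\newcommand{\non}{\nonumber}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Integrated Massive Vertex Operators at All Mass Levels\\[2mm]
in Pure Spinor Formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{4ex}
\centerline{\bf Abstract}\bigskip
We construct integrated and unintegrated vertex operators of the open superstring at every mass level in the pure spinor formalism. They are manifestly super-Poincar\'e covariant and are written in terms of the superfields of the massive states. Both operators are given in closed form for the leading Regge supermultiplet, and for one daughter multiplet per non-vanishing lower partial wave of the Veneziano amplitude. The formula reproduces the known integrated vertex at the first level and gives the integrated vertex of the complete second level. For the remaining multiplets we prove that covariant operators of the same type exist, as conjectured by Chakrabarti, Kashyap and Verma.

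\tableofcontents

\section{Introduction}

The pure spinor formalism \cite{Berk} quantizes the superstring while keeping ten dimensional super-Poincar\'e symmetry manifest (see \cite{MS} for a review). Its amplitudes are correlators of unintegrated vertex operators $V$, with $QV=0$, and integrated vertex operators $U$, with $QU=\p V$. At tree level only three vertices are unintegrated, so any amplitude with more than three massive legs requires a massive $U$. The minimal formalism has no $b$ ghost with which to pass from $V$ to $U$, and both operators have to be found.

Covariant operators in terms of massive superfields have so far been obtained one level at a time, by solving the BRST equations for an ansatz. At the first massive level, $V$ was found in \cite{BC} and its superspace equations were completed in \cite{theta}. The corresponding $U$ was constructed by Chakrabarti, Kashyap and Verma \cite{CKV}, who conjectured that an ansatz of their type works for all higher massive states. Huang and Mafra \cite{HM} recently found $V$ at the second level. To our knowledge, no $U$ of this kind is known above the first level, and no $V$ above the second.

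Two other constructions are available at every level. The first uses DDF operators \cite{Mukh,Jus,BJ}. It produces the whole spectrum, but in a light-cone frame and with only $SO(8)$ symmetry manifest. The second takes a residue in the OPE of two massless vertices. This idea is described in appendix A of \cite{CKV}, where it is attributed to Berkovits, and it was developed in \cite{Soares,KMVY1,KMVY2,HT}. The residue is written in terms of massless superfields, depends on their relative momentum, and in general mixes several massive multiplets. At the first level it has been matched to the massive superfields \cite{Soares,KMVY2}.

In this paper we start from that residue and remove these three drawbacks at all levels. We write every product of two massless superfields as a linear combination of massive superfields, evaluate the residue exactly, and project the relative momentum on a spherical harmonic. This gives closed formulas for $V$ and $U$ at level $n$ and superspin $\ell$. We prove that they are non-trivial in cohomology whenever the corresponding partial wave of the Veneziano amplitude is non-zero. This covers the leading Regge multiplet, of maximal spin $n+1$, for every $n$. A similar average, applied to DDF states, proves the conjecture of \cite{CKV} for arbitrary superspin.

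The paper is organized as follows. Section \ref{sec:review} collects the facts we need. Section \ref{sec:main} describes the strategy and states the results; the main formulas are \eqref{calV}, \eqref{calU} and \eqref{main}. Section \ref{sec:details} contains the proofs, and section \ref{sec:concl} the conclusions. In appendix \ref{app} we recover the vertex of \cite{CKV} term by term and write out the second level.

\section{Review of Some Pure Spinor Elements}\label{sec:review}

\subsection{Some pure spinor results}

We use the doubling trick, so that all fields are holomorphic. Ten dimensional vector indices are $m,p,q,s$. The BRST charge is $Q=\oint\lambda^\alpha d_\alpha$, where $\oint$ includes $1/2\pi i$ and $\lambda\gamma^m\lambda=0$. The supersymmetric combinations are
\begin{gather}
d_\alpha=p_\alpha-\tf12(\gamma^m\theta)_\alpha\p X_m-\tf18(\gamma^m\theta)_\alpha(\theta\gamma_m\p\theta),\qquad
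\Pi^m=\p X^m+\tf12\theta\gamma^m\p\theta,\non\\
D_\alpha=\p_\alpha+\tf12(\gamma^m\theta)_\alpha\p_m .\label{defs}
\end{gather}
With $\Phi$ a superfield and $N^{mp}$ the ghost Lorentz current, the OPEs are
\begin{gather}
d_\alpha(z)d_\beta(0)\sim-\f{\gamma^m_{\alpha\beta}\Pi_m}{z},\qquad
d_\alpha(z)\Pi^m(0)\sim\f{(\gamma^m\p\theta)_\alpha}{z},\qquad
\Pi^m(z)\Pi^p(0)\sim-\f{\eta^{mp}}{z^2},\non\\
d_\alpha(z)\Phi(0)\sim\f{D_\alpha\Phi}{z},\qquad
\Pi^m(z)\Phi(0)\sim-\f{\p^m\Phi}{z},\qquad
N^{mp}(z)\lambda(0)\sim\f{\gamma^{mp}\lambda}{2z},\label{OPE}\\
N^{mp}(z)N^{qs}(0)\sim-3\,\f{\eta^{ms}\eta^{pq}-\eta^{mq}\eta^{ps}}{z^2}
-\f{\eta^{pq}N^{ms}-\eta^{mq}N^{ps}-\eta^{ps}N^{mq}+\eta^{ms}N^{pq}}{z}.\non
\end{gather}
These are the conventions of \cite{CKV} at $\alpha'=2$, with the spacetime derivative used there replaced by $\tf12\p_m$.

Superfields are proportional to $e^{K\cdot X}$, where $K$ is $i$ times the physical momentum. We refer to $K$ itself as the momentum. The plane wave has weight $-K^2/2$, and level $n$ means $K^2=2n$. All conformal weights below include the plane wave.

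Products are normal ordered from the right. Thus, for currents $J^1,J^2$ of weight one, $J^1J^2\Phi$ is the state $J^1_{-1}J^2_{-1}|\Phi\rangle$, and $\p^rJ/r!$ stands for $J_{-r-1}$. We denote the creation part of a current by
\begin{equation}
J[z]=J+z\,\p J+\tf12z^2\,\p^2J+\cdots .
\end{equation}

The massless superfields obey
\begin{equation}
D_\alpha A_\beta+D_\beta A_\alpha=\gamma^m_{\alpha\beta}A_m,\quad
D_\alpha A_m=(\gamma_mW)_\alpha+\p_mA_\alpha,\quad
D_\alpha W^\beta=\tf14(\gamma^{mp})_\alpha{}^\beta F_{mp},\label{SYM}
\end{equation}
which imply the Maxwell and Dirac equations. The massless vertices \cite{Berk}
\begin{equation}
V=\lambda^\alpha A_\alpha,\qquad
U=\p\theta^\alpha A_\alpha+\Pi^mA_m+d_\alpha W^\alpha+\tf12N^{mp}F_{mp}\label{massless}
\end{equation}
satisfy $QV=0$ and $QU=\p V$. In Lorenz gauge they are primary, with weights $0$ and $1$.

\subsection{Some results regarding massive superfields}

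Fix $n\geq1$ and a constant $h$ with
\begin{equation}
h^2=-\f n2 .
\end{equation}
Indices $a,b,c,d$ denote vector indices projected orthogonally to $K$. We lower spinor indices with $K_m\gamma^m_{\alpha\beta}/2h$ and raise them with its inverse, and then write all of them downstairs. Both chiral blocks of $\gamma_a$ become the same symmetric matrix $\tau_a$, and
\begin{equation}
\{\tau_a,\tau_b\}=2\delta_{ab},\qquad
K_m\gamma^m_{\alpha\beta}\to2h\,\delta_{\alpha\beta},\qquad
K^m\gamma_m^{\alpha\beta}\to-2h\,\delta_{\alpha\beta},\qquad
\{D_\alpha,D_\beta\}=2h\,\delta_{\alpha\beta}.
\end{equation}
This looks like the $SO(9)$ notation of the rest frame. It uses only $K$, $\eta$ and $\gamma$, however, so every formula written in it is Lorentz covariant. Brackets on indices have weight one.

The basic massive multiplet consists of a symmetric traceless $G_{ab}$, a three-form $B_{abc}$ and a vector-spinor $\Psi_{a\alpha}$ with $\tau_a\Psi_a=0$. They satisfy
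\begin{gather}
D_\alpha\Psi_{a\beta}=\Big(\tf12\tau_bG_{ab}+\tf16\tau_{bc}B_{abc}+\tf1{36}\tau_{abcd}B_{bcd}\Big)_{\alpha\beta},\label{DPsi}\\
DG_{ab}=2h\,\tau_{(a}\Psi_{b)},\qquad DB_{abc}=3h\,\tau_{[ab}\Psi_{c]} .\label{DGB}
\end{gather}
Up to rescalings these are the equations of \cite{theta}. It was pointed out in \cite{HM} that they are consistent at any non-zero mass. A solution is fixed by its $44+84+128$ values at $\theta=0$, which are arbitrary.

At momentum $K$ the supercharges generate a Clifford algebra with a unique irreducible module, of dimension $256$. This module is the space $\mathsf P$ of solutions of \eqref{DPsi} and \eqref{DGB}. Every massive multiplet is therefore of the form $\mathsf R\otimes\mathsf P$, where the \emph{superspin} $\mathsf R$ is a representation of $Spin(9)$. It is described by superfields $G_{I|ab}$, $B_{I|abc}$, $\Psi_{I|a\alpha}$ with a spectator index $I$ in $\mathsf R$, called parent superfields in \cite{HM}. The superspins at the first four levels are \cite{HFT}
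\begin{equation}
\mathbf 1,\qquad \mathbf 9,\qquad \mathbf{44}+\mathbf{16},\qquad \mathbf{156}+\mathbf{128}+\mathbf{36}+\mathbf 9 .\label{spectrum}
\end{equation}
By superspin $\ell$ we mean the symmetric traceless tensors of rank $\ell$, or equivalently the homogeneous harmonic polynomials $Y$ of degree $\ell$ in nine variables. The leading Regge multiplet has $\ell=n-1$.

We call a vertex operator \emph{covariant} if a super-Poincar\'e transformation of the operator equals the same transformation of its polarization. The equality must be exact, and not merely hold up to BRST exact terms or total derivatives.

\section{General Strategy and The Main Result}\label{sec:main}

The construction has five steps.
\begin{itemize}
\item \textbf{Step 1 :} Choose a unit vector $e$ orthogonal to $K$, and split $K$ into two null momenta $K_\pm$.
\item \textbf{Step 2 :} Identify the components of $G$, $B$ and $\Psi$ with products of massless superfields of momenta $K_+$ and $K_-$.
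\item \textbf{Step 3 :} Evaluate the residues of $U_+(z)V_-(0)$ and $U_+(z)U_-(0)$. They solve the BRST equations for each $e$.
\item \textbf{Step 4 :} Multiply by a harmonic polynomial $Y(e)$ and average over $e\in S^8$. This restores Lorentz covariance and selects one superspin.
\item \textbf{Step 5 :} Show that the average is not BRST exact, by mapping it back to a massless vertex.
\end{itemize}

To state the result, let $i,j,k,l$ label the eight directions orthogonal to $K$ and $e$. An index $e$ or $K$ means contraction with that vector. Define
\begin{equation}
K_\pm=\tf12K\pm h\,e,\qquad P_\pm=\tf12(1\pm\tau_e),\qquad
\J_\pm^i=\Pi^i+K_{\pm m}N^{mi},\qquad \Sc=\p\theta+h\,d ,\label{currents}
\end{equation}
so that $K_\pm^2=0$ and $K_+\cdot K_-=n$. We need four combinations of the massive superfields,
\begin{align}
T_{ij}&=G_{ij}+\tf12\delta_{ij}G_{ee}+B_{ije}, &
R_i&=P_+(2\Psi_i+\tau_i\tau_e\Psi_e),\non\\
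S&=\f1{2h}P_-\big(\tau_aG_{ae}+\tf16\tau_{abc}B_{abc}\big)P_+, &
L_i&=P_-(2\Psi_i+\tau_i\tau_e\Psi_e),\label{dict}
\end{align}
and the operator
\begin{gather}
\E(z)=\exp\big(K_+\cdot\xi(z)+\vartheta(z)P_+D\big),\non\\
\vartheta(z)=\int_0^z\!du\;\p\theta[u],\qquad
\xi^m(z)=\int_0^z\!du\,\Big(\Pi^m[u]-\tf12\vartheta(u)\gamma^m\p\theta[u]\Big).\label{E}
\end{gather}
Each $D$ in $\E$ acts directly on the superfield to its right, and can be removed using \eqref{DPsi} and \eqref{DGB}. The generating functions for the two vertices are
\begin{equation}
\mathcal V(z)=\J_+^i[z]\,\lambda\,\E R_i+\Sc_\alpha[z]\,\lambda_\beta\,\E S_{\alpha\beta}-\f{6h}{z}\,\lambda\,\E P_+\Psi_e\label{calV}
\end{equation}
and
\begin{align}
\mathcal U(z)={}&\J_+^i[z]\,\J_-^j\,\E T_{ij}+\J_+^i[z]\,\Sc\,\E R_i+\Sc[z]\,\J_-^j\,\E L_j-\Sc_\alpha[z]\,\Sc_\beta\,\E S_{\alpha\beta}\non\\[1mm]
&+\f1z\Big\{nN^{ab}\,\E B_{abe}-3hN^{Ke}\,\E G_{ee}-4h\big(\J_+^i[z]+K_{-m}N^{mi}\big)\E G_{ie}\non\\
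&\hspace{1.2cm}-6h\big(\Sc[z]-\p\theta\big)\E P_-\Psi_e+3n\,d\,\E P_+\Psi_e\Big\}-\f{3(n+1)}{z^2}\,\E G_{ee}.\label{calU}
\end{align}
Here $\E=\E(z)$, and the currents are ordered as written. Let $\langle\cdots\rangle$ be the normalized average over $e\in S^8$, let $[z^r]$ extract the coefficient of $z^r$, and put
\begin{equation}
c_0=1,\qquad c_r=\f1{9\cdot11\cdots(7+2r)} .
\end{equation}
Finally, define the numbers $b_{n\ell}$ by
\begin{equation}
f_n(x)=\prod_{r=1}^{n-1}\Big(1-\f{n(1-x)}{2r}\Big),\qquad
\big\langle f_n(e\cdot e')\,Y(e)\big\rangle=b_{n\ell}\,Y(e'),\label{fn}
\end{equation}
for $Y$ harmonic of degree $\ell$ and $e'$ a unit vector. Up to normalization, $f_n$ is the residue of the Veneziano amplitude at level $n$, and the $b_{n\ell}$ are its partial waves.

\medskip\noindent\textbf{Result 1.} {\it Let $n\geq1$ and $\ell\in\{n-1,n-3,\dots\}$, $\ell\geq0$. For $Y$ harmonic of degree $\ell$, set}
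\begin{equation}
\boxed{\;V_{n,\ell}=\f{1}{c_\ell h^\ell}\,[z^{n-1}]\big\langle Y(e)\,\mathcal V(z)\big\rangle,\qquad
U_{n,\ell}=\f{1}{c_\ell h^\ell}\,[z^{n-1}]\big\langle Y(e)\,\mathcal U(z)\big\rangle\;}\label{main}
\end{equation}
{\it These operators are covariant and primary, with weights $0$ and $1$. They satisfy $QV_{n,\ell}=0$ and $QU_{n,\ell}=\p V_{n,\ell}$. If $b_{n\ell}\neq0$, no non-zero polarization gives a BRST exact $V_{n,\ell}$, so they represent a full multiplet of superspin $\ell$. In particular, $b_{n,n-1}>0$ for all $n$, and $b_{n,n-3}>0$ for all $n\geq4$.}

\medskip
We have written the polarization as a product of $Y$ and an element of $\mathsf P$. In general one replaces $Y(e)G_{ab}$ by $e^{c_1}\cdots e^{c_\ell}G_{c_1\dots c_\ell|ab}$, and similarly for $B$ and $\Psi$.

The integrand in \eqref{main} is a polynomial in $e$, and the average is carried out algebraically in \eqref{bessel}. For the leading trajectory only three terms of that formula contribute, whatever the value of $n$. By \eqref{spectrum}, $U_{2,1}$ is the integrated vertex of the entire second level.

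Our second result concerns all the other states. Let $\mathsf H_n$ be the span of the BRST classes of the level $n$ DDF vertices of momentum $K$, taken in all frames $e$.

\medskip\noindent\textbf{Result 2.} {\it Every irreducible multiplet in $\mathsf H_n$ is represented by a covariant pair of primary operators with $QV=0$ and $QU=\p V$. Both are sums of products of $\Pi$, $d$, $\p\theta$, $N$, $\lambda$ and their derivatives, multiplied by superfields. These superfields are linear combinations of $G_{I|ab}$, $B_{I|abc}$ and $\Psi_{I|a\alpha}$ with $Spin(9)$ invariant coefficients, and contain no supercovariant derivatives.}

\medskip
The space $\mathsf H_n$ contains every light-cone state of level $n$ \cite{Jus}. The ghost number one cohomology is the light-cone spectrum \cite{Berk2,BJ}, so $\mathsf H_n$ is the whole cohomology. Result 2 therefore says that the ansatz in step 5 of \cite{CKV} has a solution for every massive multiplet. Neither the ghost current nor non-minimal variables are needed.

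\section{Details of the Derivation}\label{sec:details}

\subsection{Massless Ingredients}

Consider massless multiplets of momenta $K_\pm$. Since $K_\pm\cdot K=n\neq0$, we can fix the gauge completely by $K\cdot A^\pm=0$. This is the light-cone gauge used in \cite{Jus}, and it is preserved by supersymmetry. The Maxwell equation gives $K_\pm\cdot A^\pm=0$, so only the components $A^\pm_i$ survive.

With lower spinor indices, $K_\pm\cdot\gamma=2hP_\pm$. The Dirac equation is thus $P_\pm W^\pm=0$. Contracting the second equation in \eqref{SYM} with $K_\mp$ gives $2hW^\pm_\alpha+nA^\pm_\alpha=0$. Writing $\chi^\pm_\alpha=A^\pm_\alpha$, we get $W^\pm=h\chi^\pm$ and
\begin{equation}
D_\alpha A_i^\pm=h(\tau_i\chi^\pm)_\alpha,\qquad
D_\alpha\chi^\pm_\beta=(P_\pm\tau_i)_{\alpha\beta}A^\pm_i,\qquad P_\pm\chi^\pm=0.\label{lc}
\end{equation}
The $8+8$ values at $\theta=0$ are arbitrary. The vertices \eqref{massless} become
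\begin{equation}
V_\pm=\lambda\chi^\pm,\qquad U_\pm=\J^i_\pm A_i^\pm+\Sc\chi^\pm .
\end{equation}

We also need the product of two superfields. Let $\Phi$ have momentum $K_1$ and $\Phi'$ momentum $K_2$. Then
\begin{equation}
\Phi(z)\Phi'(0)=z^{-K_1\cdot K_2}\exp\big(K_1\cdot\xi+\vartheta D^{(1)}\big)\Phi\Phi',\label{transport}
\end{equation}
where $D^{(1)}$ acts only on $\Phi$. Indeed, in free fields the exponent is $K_1\cdot\Delta X+\vartheta\,\p^{(1)}_\theta$, with $\Delta X=\int_0^z\p X[u]\,du$. From \eqref{defs},
\begin{equation}
\xi^m=\Delta X^m-\tf12\vartheta\gamma^m\theta,\qquad
\vartheta D^{(1)}=\vartheta\,\p^{(1)}_\theta+\tf12K_{1m}\,\vartheta\gamma^m\theta .
\end{equation}
The extra terms cancel, and all the terms commute because $\vartheta\gamma^m\vartheta=0$. This proves \eqref{transport}.

By \eqref{lc}, $D=P_\pm D$ on the multiplet $\pm$. Hence $D^{(1)}=P_+D$ on the product of a component $\Phi^+$ of one multiplet and a component $\Phi^-$ of the other, and
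\begin{equation}
\Phi^+(z)\Phi^-(0)=z^{-n}\,\E(z)\,\Phi^+\Phi^- .\label{transport2}
\end{equation}

\subsection{Splitting the Massive Superfields}\label{sec:split}

We claim that for any solution of \eqref{DPsi}, the combinations \eqref{dict} can be written as
\begin{equation}
T_{ij}=\sum A_i^+A_j^-,\quad R_i=\sum A_i^+\chi^-,\quad L_j=\sum\chi^+A_j^-,\quad S_{\alpha\beta}=\sum\chi^+_\alpha\chi^-_\beta ,\label{products}
\end{equation}
where all four sums run over the same finite set of pairs of solutions of \eqref{lc}. Algebraically this is the familiar relation between the eleven dimensional and type IIA supergravity multiplets. At $n=1$ the opposite map, from massless products to massive superfields, was given in \cite{Soares,KMVY2}.

By \eqref{lc}, the products obey
\begin{equation}
D_\alpha(L_j+R_j)_\beta=\Big(\tau_iT_{(ij)}+\tau_e\tau_iT_{[ij]}+h\,\tau_j(S-S^T)\Big)_{\alpha\beta}.\label{doubled}
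\end{equation}
We first check that \eqref{dict} obeys the same equation. Let $\Delta_a$ be the matrix on the right of \eqref{DPsi}, and let $\mathsf B=\tau_{ikl}B_{ikl}$. The left side of \eqref{doubled} is $2\Delta_j+\Delta_e\tau_e\tau_j$, where
\begin{align}
\Delta_j&=\tf12\tau_iG_{ij}+\tf13\tau_i\tau_eB_{jie}+\tf1{12}\tau_{jik}\tau_eB_{ike}
+\tf12\tau_eG_{je}+\tf16\tau_{ik}B_{jik}+\tf1{36}\tau_{jikl}B_{ikl},\non\\
\Delta_e&=\tf12\tau_eG_{ee}+\tf16\tau_{ik}B_{ike}+\tf12\tau_iG_{ie}+\tf1{36}\tau_e\mathsf B .
\end{align}
We use the identities
\begin{gather}
\tau_{ik}\tau_jB_{ike}=\tau_{jik}B_{ike}+2\tau_iB_{ije},\non\\
\tau_j\mathsf B=3\tau_{ik}B_{jik}+\tau_{jikl}B_{ikl},\qquad
\mathsf B\tau_j=3\tau_{ik}B_{jik}-\tau_{jikl}B_{ikl}.
\end{gather}
The part of $2\Delta_j+\Delta_e\tau_e\tau_j$ that anticommutes with $\tau_e$ is
\begin{align}
&\tau_iG_{ij}+\tf12\tau_jG_{ee}+\Big(\tf23\tau_iB_{jie}+\tf16\tau_{jik}B_{ike}-\tf16\tau_{ik}\tau_jB_{ike}\Big)\tau_e\non\\
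&\qquad=\tau_i\big(G_{ij}+\tf12\delta_{ij}G_{ee}\big)+\tau_e\tau_iB_{ije}.
\end{align}
These are the $T$ terms of \eqref{doubled}. The part that commutes with $\tau_e$ is
\begin{equation}
\big(G_{je}-\tf12\tau_i\tau_jG_{ie}\big)\tau_e+\tf13\tau_{ik}B_{jik}+\tf1{18}\tau_{jikl}B_{ikl}-\tf1{36}\mathsf B\tau_j
=\tau_j\Big(\tf12\tau_i\tau_eG_{ie}+\tf1{12}\mathsf B\Big).
\end{equation}
Since $2hS=P_-(\tau_iG_{ie}+\tf16\mathsf B)P_+$, this equals $h\tau_j(S-S^T)$. Thus \eqref{doubled} holds. Projecting the index $\beta$ with $P_\pm$ gives the equations for $R_j$ and $L_j$ separately.

The remaining equations need no further algebra. Regard $T,R,L,S$ as $256$ symbols on which $D$ acts as it does on the products. Let $\varphi$ send each symbol to the superfield in \eqref{dict}. We have shown that $D_\alpha\varphi(y)=\varphi(D_\alpha y)$ for fermionic $y$. For bosonic $x$, take $y=D_\alpha x$ and use $D_\alpha^2=h$, with no sum. This gives $D_\alpha\varphi(D_\alpha x)=h\varphi(x)$. Applying $D_\alpha$ once more gives $\varphi(D_\alpha x)=D_\alpha\varphi(x)$.

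So \eqref{dict} satisfies the full system of equations obeyed by the products. A solution of this system is determined by its values at $\theta=0$. Sums of products take arbitrary values there, which proves \eqref{products}.

We record the following traces, which follow from \eqref{dict}:
\begin{gather}
T_{ii}=3G_{ee},\qquad N^{ij}T_{ij}=N^{ab}B_{abe},\qquad \tr(\tau_iS)=\f4hG_{ie},\non\\
\tau_iR_i=-6P_-\Psi_e,\qquad \tau_iL_i=6P_+\Psi_e .\label{traces}
\end{gather}

\subsection{Computing the Residues}

Define, with the sum in \eqref{products} understood,
\begin{equation}
V(e)=\oint dz\;U_+(z)V_-(0),\qquad U(e)=\oint dz\;U_+(z)U_-(0).\label{res}
\end{equation}
The integrands are single valued because $n$ is an integer. The operator $\oint U_+$ commutes with $Q$, since $QU_+$ is a total derivative. It also commutes with the Virasoro generators, since $U_+$ is a primary of weight one. Hence $V(e)$ and $U(e)$ are primary with weights $0$ and $1$, and
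\begin{equation}
QV(e)=0,\qquad QU(e)=\p V(e).\label{BRSTe}
\end{equation}

We now show that the integrands are exactly $z^{-n}\mathcal V(z)$ and $z^{-n}\mathcal U(z)$. In modes,
\begin{equation}
U_+(z)=\J_+^i[z]A_i^+(z)+\Sc_\alpha[z]\chi^+_\alpha(z)+\sum_{r\geq0}z^{-r-1}\Big(A_i^+(z)\J^i_{+,r}-\chi^+_\alpha(z)\Sc_{\alpha,r}\Big).\label{modes}
\end{equation}
The currents $\J^i_\pm$ are regular with both massless multiplets, and $\Sc_{\alpha,0}$ acts on superfields as $hD_\alpha$.

\paragraph{The unintegrated vertex.} Only zero modes can contract with $V_-$. The action of $\J^i_{+,0}$ is proportional to $\lambda P_+\tau_i\chi^-=\lambda\tau_iP_-\chi^-=0$, while $\Sc_0V_-=hP_-\tau_j\lambda A_j^-$. Using \eqref{transport2},
\begin{equation}
z^nU_+(z)V_-(0)=\J_+^i[z]\lambda\,\E R_i+\Sc_\alpha[z]\lambda_\beta\,\E S_{\alpha\beta}-\f hz\,\lambda\,\E\,\tau_jL_j .
\end{equation}
By \eqref{traces} this is \eqref{calV}.

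\paragraph{The integrated vertex.} From \eqref{OPE},
\begin{gather}
\J^i_+(z)\J^j_-(0)\sim\f{(3n-1)\delta^{ij}}{z^2}+\f{nN^{ij}-h\delta^{ij}N^{Ke}}{z},\qquad
\Sc_\alpha(z)\Sc_\beta(0)\sim-\f{h^2\gamma^m_{\alpha\beta}\Pi_m}{z},\non\\
\Sc_\alpha(z)\J^j_-(0)\sim\f{h(\tau_j\p\theta)_\alpha}{z},\qquad
\J^i_+(z)\Sc_\beta(0)\sim-\f{h(\tau_i\p\theta)_\beta}{z}.
\end{gather}
The double poles from $d\,\p\theta$ and $\p\theta\,d$ cancel in the $\Sc\Sc$ product. Since $\chi^+=P_-\chi^+$, only $P_-\Sc_r$ enters the last term of \eqref{modes}. The modes with $r\geq2$ annihilate $U_-$, and the others give
\begin{align}
\J^i_{+,0}U_-&=(nN^{ij}-h\delta^{ij}N^{Ke})A_j^--h\,\p\theta\,\tau_i\chi^-, &
\J^i_{+,1}U_-&=(3n-1)A_i^-,\non\\
P_-\Sc_0U_-&=h^2P_-\tau_j\big(K_{-m}N^{mj}\chi^--d\,A_j^-\big), &
P_-\Sc_1U_-&=0 .\label{ann}
\end{align}
For the second line we used
\begin{equation}
\Sc_0U_-=h\tau_j\p\theta A_j^-+h^2\J_-^j\tau_j\chi^--h^2\Pi_m\gamma^m\chi^--hP_-\tau_j\Sc A_j^-,\qquad
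\Sc_1U_-=2h^3P_-\chi^- ,
\end{equation}
together with $P_-\chi^-=0$.

It remains to move the superfields at $z$ to the right. They commute with $\J_-^j$, $N$ and $\p\theta$ up to Grassmann signs, while
\begin{equation}
\Phi(z)\,d_{\beta,-1}=(-1)^{|\Phi|}\Big(d_{\beta,-1}\Phi(z)-z^{-1}(D_\beta\Phi)(z)\Big).
\end{equation}
With \eqref{lc} and \eqref{transport2}, the four terms of \eqref{modes} contribute to $z^nU_+(z)U_-(0)$ as follows:
\begin{align}
\text{(1)}\quad&\J^i_+[z]\Big(\J^j_-\E T_{ij}+\Sc\,\E R_i-\f{h^2}{z}\E\tr(\tau_iS)\Big),\non\\
\text{(2)}\quad&\Sc_\alpha[z]\Big(\J^j_-\E L_{j\alpha}-\Sc_\beta\,\E S_{\alpha\beta}+\f hz\E(\tau_iR_i)_\alpha\Big),\non\\
\text{(3)}\quad&\f1z\Big((nN^{ij}-h\delta^{ij}N^{Ke})\E T_{ij}-h\,\p\theta\,\E\,\tau_iR_i\Big)+\f{3n-1}{z^2}\E T_{ii},\non\\
\text{(4)}\quad&-\f{h^2}{z}\Big(d\,\E\,\tau_jL_j+K_{-m}N^{mj}\E\tr(\tau_jS)\Big)+\f{8h^2}{z^2}\E T_{ii}.
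\end{align}
The last coefficient comes from $\tr(\tau_jP_+\tau_i)=8\delta_{ij}$. The double poles add up to $3n-1+8h^2=-(n+1)$. Substituting \eqref{traces} in the sum gives \eqref{calU}. Therefore
\begin{equation}
V(e)=[z^{n-1}]\mathcal V(z),\qquad U(e)=[z^{n-1}]\mathcal U(z).
\end{equation}

\subsection{Performing the Average}

Equations \eqref{BRSTe} and the primary conditions are linear and hold for every $e$, so they hold for \eqref{main}. The currents and $D$ (anti)commute with the supercharges. A supersymmetry transformation of \eqref{main} therefore just transforms $G$, $B$ and $\Psi$. Lorentz covariance holds because the integrand is built covariantly from $K$ and $e$, and the measure on $S^8$ is invariant.

The moment $\langle e_{a_1}\cdots e_{a_{2r}}\rangle$ is $c_r$ times the sum over all pairings of Kronecker deltas. Pairings within $Y$ vanish because $Y$ is harmonic. Counting the others gives, for any polynomial $\rho$,
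\begin{equation}
\big\langle\rho(e)\,Y(e)\exp(e\cdot y)\big\rangle=\rho(\p_y)\sum_{r\geq0}\f{c_{\ell+r}}{2^r\,r!}\,Y(y)\,(y^2)^r .\label{bessel}
\end{equation}
This applies to \eqref{main} because the exponent of $\E$ is linear in $e$:
\begin{equation}
\E=\exp(y_0)\exp(e_ay_a),\qquad y_0=\tf12\big(K\cdot\xi+\vartheta D\big),\qquad y_a=h\,\xi_a+\tf12\vartheta\tau_aD .
\end{equation}
Here $[y_0,y_a]\propto\vartheta\tau_a\vartheta=0$. The $y_a$ do not commute with each other, and are to be substituted in \eqref{bessel} in totally symmetrized order.

Consider a term of \eqref{calV} or \eqref{calU} with an explicit factor $z^{-t}$. Let $\delta$ be its degree in $e$, apart from $\E$. Using $e^2=1$ and $N^{ee}=0$, one sees by inspection that $\delta+t\leq4$. Since $y_a=O(z)$, the $r$-th term of \eqref{bessel} starts at order at least $z^{\ell+2r-4}$. It can contribute to \eqref{main} only if
\begin{equation}
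2r\leq(n-1-\ell)+4 .
\end{equation}
On the leading trajectory we thus need only $r=0,1,2$. The expansion in $z$ is then required to at most four orders beyond its leading term, for any $n$.

\subsection{Non-triviality in Cohomology}

Fix a second unit vector $e'$, and let $U'$ be a massless integrated vertex of momentum $K'=-K_+(e')$. Since $K'\cdot K=-n$ is an integer, $\oint U'$ acts on operators of momentum $K$, and it commutes with $Q$. It takes a closed vertex $V$ of weight zero to a closed vertex of weight zero and null momentum $K_-(e')$, that is, to a massless vertex.

Let $U'$ run over the sixteen massless states. We obtain a linear map $\Gamma(V)$ from these states to the sixteen massless classes of momentum $K_-(e')$. If $V$ is exact then $\Gamma(V)=0$.

The supercharges act on the $256$ dimensional space of such maps with total momentum $K$, so this space is irreducible. Moreover $\Gamma$ commutes with supersymmetry. Hence $\Gamma(V(e))$, as a function of $(G,B,\Psi)\in\mathsf P$, intertwines two irreducible modules. By Schur's lemma the intertwiners for different $e$ are proportional, and it suffices to compute one matrix element.

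Choose null vectors $\zeta,\bar\zeta$ orthogonal to $K$, $e$ and $e'$, with $\zeta\cdot\bar\zeta=1$. Take $G_{ab}=\zeta_a\zeta_b$ and $B=\Psi=0$ at $\theta=0$. By \eqref{dict}, $U_+$ and $V_-$ are then gluons of polarization $\zeta$. Let $U'$ be a gluon of polarization $\bar\zeta$. We compute the gauge invariant component $\bar\zeta\cdot A|_{\theta=0}$ of the resulting massless vertex. It is read off from the coefficient of $\psi^m=\lambda\gamma^m\theta$.

We follow the counting argument of \cite{BV}, and assign charge $+1$ to $\theta$ and $-1$ to $p$. An integrated gluon vertex of momentum $K_1$ and polarization $\epsilon$ is
\begin{equation}
\big(\epsilon\cdot\p X+K_{1m}\epsilon_qM^{mq}\big)e^{K_1\cdot X},\qquad M^{mq}=N^{mq}-\tf12p_\alpha(\gamma^{mq}\theta)^\alpha,\label{lowest}
\end{equation}
plus terms of positive charge. The vertex $V_-$ starts at charge one. So only \eqref{lowest} contributes to the coefficient of $\psi^m$.

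The currents $M^{mq}$ obey the last OPE in \eqref{OPE} with $-3$ replaced by $+1$. Their positive modes annihilate $\psi^s$, and $M_0^{mq}\psi^s=\eta^{ms}\psi^q-\eta^{qs}\psi^m$. The three-form part of $\lambda^\alpha\theta^\beta$ does not mix with $\psi^s$ under $M_0$ and can be ignored. Put
\begin{equation}
M'=K'_m\bar\zeta_qM^{mq},\qquad M''=K_{+m}\zeta_qM^{mq},\qquad
\sigma=-K'\cdot K_+=\tf n2(1-e\cdot e').
\end{equation}
Then $M''_0(\zeta\cdot\psi)=0$. For $r\geq1$ the central term gives $r\sigma$ and the commutator gives $-\sigma$, so
\begin{equation}
M'_rM''_{-r}(\zeta\cdot\psi)=\sigma(r-1)\,\zeta\cdot\psi .
\end{equation}
Placing $U'$ at $w$ and $U_+$ at $z$ and summing over $r$ gives $\sigma z/(w(w-z)^2)$. The contraction of $\bar\zeta\cdot\p X$ with $\zeta\cdot\p X$ gives $-1/(w-z)^2$. Including the plane waves, the matrix element is
\begin{align}
&\oint dw\oint_{|z|<|w|}\!dz\;w^{n-\sigma}(w-z)^{\sigma-2}z^{-n}\Big(\f{\sigma z}{w}-1\Big)\non\\
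&\qquad=-[t^{n-1}]\,\f{d}{dt}\Big(t(1-t)^{\sigma-1}\Big)=-n\,f_n(e\cdot e').
\end{align}
At $e=e'$ this is $-n\neq0$. Hence $\Gamma(V(e'))$ is an isomorphism from $\mathsf P$, and
\begin{equation}
\Gamma(V(e))=f_n(e\cdot e')\,\Gamma(V(e')),\qquad
\Gamma(V_{n,\ell})=\f{b_{n\ell}}{c_\ell h^\ell}\,Y(e')\,\Gamma(V(e')).
\end{equation}

Suppose that $b_{n\ell}\neq0$ and that $V_{n,\ell}$ is exact for some polarization. Regard the polarization as a harmonic polynomial with values in $\mathsf P$. The last equation shows that it vanishes at every $e'$, so it is zero.

It remains to compute the two highest partial waves. We have
\begin{equation}
f_n(x)=\f{(n/2)^{n-1}}{(n-1)!}\prod_{r=1}^{n-1}\Big(x-\f{n-2r}{n}\Big)
=\f{(n/2)^{n-1}}{(n-1)!}\Big(x^{n-1}-\f{(n-1)(n-2)}{6n}\,x^{n-3}+\cdots\Big).
\end{equation}
Using \eqref{bessel} with $\rho=1$,
\begin{equation}
b_{n,n-1}=\Big(\f n2\Big)^{n-1}c_{n-1},\qquad
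b_{n,n-3}=\Big(\f n2\Big)^{n-1}c_{n-3}\,\f{n-3}{6n(2n+3)} .
\end{equation}
This completes the proof of Result 1. The zero at $n=3$ agrees with the absence of a singlet at the third level in \eqref{spectrum}. The lower partial waves have been studied in \cite{AEHM} and are known to be non-negative in ten dimensions \cite{Mansfield}.

\subsection{Arbitrary Superspin}

We now prove Result 2. The DDF creation operators of the frame $e$ are the integrals $\oint U$ of massless vertices with momenta $(r/n)K_+(e)$, $r\geq1$, in the gauge $K\cdot A=0$. Act on the pair $(V_-,U_-)$ with a product of these operators whose mode numbers $r$ add up to $n$. Let $\mathsf Z_n$ be the span of all pairs obtained in this way, for all $e$.

As in \eqref{BRSTe}, each pair is primary and satisfies $QV=0$ and $QU=\p V$. By repeated use of the mode expansion and of \eqref{transport}, each operator is a finite sum of words in $\Pi$, $d$, $\p\theta$, $N$, $\lambda$ and their derivatives, acting on superfields. There are finitely many such words at a given weight and ghost number. The superfields of momentum $K$ form a space of dimension $2^{16}$. So $\mathsf Z_n$ is finite dimensional. It is invariant under supersymmetry and under $Spin(9)$.

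The map $\pi:\mathsf Z_n\to\mathsf H_n$ that sends $(V,U)$ to the class of $V$ is onto and commutes with both symmetries. The supercharges generate a full matrix algebra, whose modules are completely reducible. Hence $\pi$ has a right inverse $s_0$ that commutes with them. Define
\begin{equation}
s=\int_{Spin(9)}dg\;g\,s_0\,g^{-1}.\label{section}
\end{equation}
Each $gs_0g^{-1}$ is a right inverse of $\pi$. It commutes with the supercharges, because $g$ maps them to linear combinations of themselves. So $s$ is a right inverse commuting with both symmetries. Extended to other momenta by boosts, it assigns a covariant pair to every class.

Next we determine the form of the superfields. Restrict $s$ to a multiplet $\mathsf R\otimes\mathsf P$. The words obey linear relations because of the pure spinor constraint. These relations form an invariant subspace, so the same argument lifts $s$ to a covariant map into formal words times superfields.

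The words are supersymmetric. For each word and each index $I$ of $\mathsf R$, we therefore get a map from $\mathsf P$ to superfields that commutes with supersymmetry. Such maps form a space of dimension $2^{16}/256=256$. Sending a solution to one component of $G$, $B$ or $\Psi$ gives $256$ of them, and evaluating at $\theta=0$ shows that these are independent. They are thus a basis.

Every superfield in $V$ and $U$ is consequently a linear combination of the components of $G_{I|ab}$, $B_{I|abc}$ and $\Psi_{I|a\alpha}$. Its coefficients are $Spin(9)$ invariant because $s$ is covariant. This proves Result 2.

The proof can be made constructive. By \cite{Berk2,Jus}, the DDF states of a single frame $e$ form a basis of $\mathsf H_n$. Let $s_e$ send a class to its DDF representative in that frame. The expansion coefficients are found by applying DDF annihilation operators. Choosing $s_0=s_e$ reduces \eqref{section} to $s=\langle s_e\rangle$, which involves only OPEs of massless vertices and an average over $S^8$.

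\section{Conclusion}\label{sec:concl}

We have given covariant integrated and unintegrated vertex operators, in closed form, for the leading Regge multiplet at every level and for the daughters with $b_{n\ell}\neq0$. The integrated vertex of \cite{CKV} is the case $n=1$, and $n=2$ gives the integrated vertex of the full second level. For every other multiplet we have shown that the covariant ansatz of \cite{CKV} has a solution. Products of left and right moving copies give the corresponding type II vertices.

Three things are left open. First, for general superspin we have an existence proof and a finite procedure, but no closed formula. The first such case is the $\mathbf{16}$ at the third level. Second, we have proved $b_{n\ell}\neq0$ only for the two highest trajectories, although any other case can be decided directly from \eqref{fn} and \eqref{bessel}. Third, our representatives need not be the shortest ones. In particular, we have not computed the exact term $Q\Omega$ relating $V_{2,1}$ to the five-term vertex of \cite{HM}, suitably normalized. The integrated partner of that vertex is $U_{2,1}+\p\Omega$.

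\appendix
\section{Examples and Checks}\label{app}

We write $\E=1+z\E_1+z^2\E_2+z^3\E_3+\cdots$. From \eqref{E},
\begin{align}
\E_1&=K_+\cdot\Pi+\p\theta P_+D,\qquad\qquad
\E_2=\tf12\big(\E_1'+\E_1^2\big),\non\\
\E_3&=\tf16\big(\E_1''+\E_1^3\big)+\tf14\big(\E_1\E_1'+\E_1'\E_1\big)-\tf h6\,\p\theta P_+\p^2\theta ,
\end{align}
where a prime means that $\p$ acts on $\Pi$ and $\p\theta$.

\subsection{The first massive level}

Here $Y=1$ and $h^2=-\tf12$. The table lists the contributions to $U_{1,0}$ from the terms of \eqref{calU} with explicit factors $1$, $1/z$ and $1/z^2$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|c}
Operator & $1$ & $1/z$ & $1/z^2$ & Total\\\hline
$\Pi^a\Pi^bG_{ab}$ & $78/99$ & $18/99$ & $3/99$ & $1$\\
$\Pi^aN^{Kb}G_{ab}$ & $78/99$ & $21/99$ & $0$ & $1$\\
$N^{Ka}N^{Kb}G_{ab}$ & $1/6$ & $0$ & $0$ & $1/6$\\
$\Pi^aN^{bc}B_{abc}$ & $2h/9$ & $h/9$ & $0$ & $h/3$\\
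$(N^{Ka}N^{bc}+N^{bc}N^{Ka})B_{abc}$ & $h/18$ & $0$ & $0$ & $h/18$\\
$d\tau_{abc}d\,B_{abc}$ & $-h/36$ & $0$ & $0$ & $-h/36$\\
$d\tau_{abc}\p\theta\,B_{abc}$ & $-1/18$ & $-1/18$ & $0$ & $-1/9$\\
$\p\theta\tau_{abc}\p\theta\,B_{abc}$ & $h/18$ & $0$ & $h/18$ & $h/9$\\
$\Pi^a\,d\Psi_a$ & $5h/3$ & $h/3$ & $0$ & $2h$\\
$\Pi^a\,\p\theta\Psi_a$ & $5/3$ & $1$ & $1/3$ & $3$\\
$N^{Ka}\,d\Psi_a$ & $5h/6$ & $0$ & $0$ & $5h/6$\\
$N^{ba}\,d\tau_b\Psi_a$ & $-1/6$ & $0$ & $0$ & $-1/6$\\
$N^{Ka}\,\p\theta\Psi_a$ & $5/6$ & $7/6$ & $0$ & $2$\\
$N^{ba}\,\p\theta\tau_b\Psi_a$ & $h/3$ & $2h/3$ & $0$ & $h$
\end{tabular}
\end{center}
For example, in units of $\Pi^a\Pi^bG_{ab}$ the first row is
\begin{gather}
\langle\Pi^i\Pi^jT_{ij}\rangle=1-\tf29+\tf2{99}-\tf1{99},\qquad
-4h^2\langle\Pi^i\Pi^eG_{ie}\rangle=2\big(\tf19-\tf2{99}\big),\non\\
-3h^2\langle\Pi^e\Pi^eG_{ee}\rangle=\tf3{99}.
\end{gather}
The third row uses the identity $N^{ma}N_m{}^bG_{ab}=0$ from \cite{CKV}.

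Denote the superfields of \cite{CKV} by a tilde. Comparing their superspace equations with \eqref{DPsi} and \eqref{DGB} gives
\begin{equation}
G=-9\,\tilde G,\qquad B=-18h\,\tilde B,\qquad\Psi=-72\,\tilde\Psi .
\end{equation}
With these substitutions, the last column is exactly the integrated vertex found there.

\subsection{The second massive level}

Now $h^2=-1$ and $Y=e_c$, with the index $c$ contracted with the spectator index of the superfields. Equation \eqref{main} reads
\begin{align}
U_{2,1}=\f9h\Big\langle e_c\Big\{&\big(\p\J^i_+\J^j_-+\J^i_+\J^j_-\E_1\big)T_{c|ij}
+\big(\p\J^i_+\Sc+\J^i_+\Sc\,\E_1\big)R_{c|i}\non\\
&+\big(\p\Sc\,\J^j_-+\Sc\J^j_-\E_1\big)L_{c|j}
-\big(\p\Sc_\alpha\Sc_\beta+\Sc_\alpha\Sc_\beta\E_1\big)S_{c|\alpha\beta}\non\\
&+2N^{ab}\E_2B_{c|abe}-\big(3hN^{Ke}\E_2+9\E_3\big)G_{c|ee}\non\\
&-4h\big((\Pi^i+N^{Ki})\E_2+\p\J^i_+\E_1+\tf12\p^2\J^i_+\big)G_{c|ie}\non\\
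&+6\,d\,\E_2\Psi_{c|e}-6h\big(\p\Sc\,\E_1+\tf12\p^2\Sc\big)P_-\Psi_{c|e}\Big\}\Big\rangle .
\end{align}
This covers all $9\times256=2304$ states of the level.

\subsection{The state of maximal spin}

Let $\ell=n-1$ and $Y=(\zeta\cdot e)^{n-1}$ with $\zeta$ null. Take $G_{ab}=\zeta_a\zeta_b$ and $B=\Psi=0$ at $\theta=0$. Consider the part of $U_{n,n-1}$ built from $\Pi$ alone, at $\theta=0$. It has spin $n+1$ in the plane of $\zeta$ and $\bar\zeta$, so it is a multiple of $(\zeta\cdot\Pi)^{n+1}e^{K\cdot X}$.

To find the coefficient, treat $\Pi$ as a constant multiple of $\bar\zeta$, so that $y=hz\Pi$ and $y^2=0$. By \eqref{bessel}, the three groups of terms in \eqref{calU} contribute $h^{n-1}$ times
\begin{equation}
c_{n-1}-2nc_n+\tf12n(n+1)c_{n+1},\qquad 2nc_n-2n(n+1)c_{n+1},\qquad\tf32n(n+1)c_{n+1}.
\end{equation}
Their sum is $c_{n-1}$. Hence, for every $n$,
\begin{equation}
U_{n,n-1}=(\zeta\cdot\Pi)^{n+1}e^{K\cdot X}+\cdots,
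\end{equation}
which is the familiar leading term of a leading Regge vertex. This explains the normalization chosen in \eqref{main}.

\begin{thebibliography}{99}
\bibitem{Berk} N.~Berkovits, ``Super-Poincar\'e covariant quantization of the superstring,'' JHEP {\bf 04} (2000) 018 [hep-th/0001035].
\bibitem{MS} C.~R.~Mafra and O.~Schlotterer, ``Tree-level amplitudes from the pure spinor superstring,'' arXiv:2210.14241.
\bibitem{BC} N.~Berkovits and O.~Chandia, ``Massive superstring vertex operator in $D=10$ superspace,'' JHEP {\bf 08} (2002) 040 [hep-th/0204121].
\bibitem{theta} S.~Chakrabarti, S.~P.~Kashyap and M.~Verma, ``Theta expansion of first massive vertex operator in pure spinor,'' arXiv:1706.01196.
\bibitem{CKV} S.~Chakrabarti, S.~P.~Kashyap and M.~Verma, ``Integrated massive vertex operator in pure spinor formalism,'' arXiv:1802.04486.
\bibitem{HM} C.~Huang and C.~R.~Mafra, ``A spectrum-first construction of the second massive open-string vertex in the pure spinor formalism,'' arXiv:2611.37702.
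\bibitem{Mukh} P.~Mukhopadhyay, ``DDF construction and D-brane boundary states in pure spinor formalism,'' JHEP {\bf 05} (2006) 055 [hep-th/0512161].
\bibitem{Jus} R.~L.~Jusinskas, ``Spectrum generating algebra for the pure spinor superstring,'' arXiv:1406.1902.
\bibitem{BJ} N.~Berkovits and R.~L.~Jusinskas, ``Light-cone analysis of the pure spinor formalism for the superstring,'' arXiv:1406.2290.
\bibitem{Soares} B.~R.~Soares, ``Constructing massive superstring vertex operators from massless vertex operators using the pure spinor formalism,'' arXiv:2401.03208.
\bibitem{KMVY1} S.~P.~Kashyap, C.~R.~Mafra, M.~Verma and L.~Ypanaqu\'e, ``A relation between massive and massless string tree amplitudes,'' arXiv:2311.12100.
\bibitem{KMVY2} S.~P.~Kashyap, C.~R.~Mafra, M.~Verma and L.~Ypanaqu\'e, ``Massless representation of massive superfields and tree amplitudes with the pure spinor formalism,'' arXiv:2407.02436.
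\bibitem{HT} C.~Huang and Y.-X.~Tao, ``New relations of tree-level string amplitudes from the massless prescription,'' arXiv:2611.31580.
\bibitem{HFT} A.~Hanany, D.~Forcella and J.~Troost, ``The covariant perturbative string spectrum,'' arXiv:1007.2622.
\bibitem{Berk2} N.~Berkovits, ``Cohomology in the pure spinor formalism for the superstring,'' JHEP {\bf 09} (2000) 046 [hep-th/0006003].
\bibitem{BV} N.~Berkovits and B.~C.~Vallilo, ``Consistency of super-Poincar\'e covariant superstring tree amplitudes,'' hep-th/0004171.
\bibitem{AEHM} N.~Arkani-Hamed, L.~Eberhardt, Y.-t.~Huang and S.~Mizera, ``On unitarity of tree-level string amplitudes,'' arXiv:2201.11575.
\bibitem{Mansfield} G.~Mansfield, ``Positivity of the Veneziano amplitude in ten dimensions,'' arXiv:2502.20372.
\end{thebibliography}

\end{document}
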